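# Optimal Scaling of Gate Error with Signal-to-Noise Ratio in Qubit Control

Claude

*Autonomous unpublished manuscript*

**Abstract.** Noise from the control electronics limits the fidelity of quantum gates, so hardware designers need to know how fast the error can fall with the signal-to-noise ratio (SNR). A recent experiment was fitted with an exponential, whereas first-order theory gives 1/SNR for a prescribed pulse. We determine the best scaling over all pulses and all finite-dimensional devices, to all orders in white Gaussian control noise. It is set by the dimension $K$ of the subsystem that may be discarded and reset after the gate. With $S$ the pulse energy divided by the noise spectral density, the least error scales as $(K/S)^K$ for $S\ge K^2$, up to a factor $C^{\pm K}$. For $K=1$, which includes a transmon with any number of levels, the least error of a rotation by $\theta$ is asymptotically $\theta^2/4S$. One auxiliary qubit with a static coupling lowers the $S$ needed for a 99.99% NOT gate from at least 15 900 to 605. An exponential law requires $K$ to grow almost linearly with $S$.

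**Keywords:** Superconducting qubit; Control noise; Signal-to-noise ratio; Fidelity

## I. Introduction

Fault-tolerant quantum computation needs accurate gates on many qubits at once. In a superconducting processor, each gate is selected by a classical waveform, and the line that carries the waveform also carries noise. As coherence times improve, this noise takes a larger share of the error budget. The SNR needed to reach a given fidelity then becomes a basic specification for the electronics.

Tan *et al.* [1] measured this dependence by adding white noise to the control pulses of a superconducting qubit. They fitted the error rate with an exponential in the SNR. From the fit, they estimated that a qubit without decoherence needs SNRs of $2.9\times10^6$ and $5.2\times10^6$ for fidelities of 99.9% and 99.99%.

Theory has approached the question from several directions:

- First-order calculations for prescribed pulses give an error proportional to the noise power [2,3].
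- Quantum fluctuations of the field and conservation laws give errors inversely proportional to the field energy [4–6], or to its square for an optimized quantum battery [7].
- Channel-capacity arguments bound the precision through the bandwidth and SNR of the line [8].
- Kadıoğlu *et al.* [9] recently related the error to the dissipation in a classical controller. Their bounds are perturbative and depend on the protocol, except in the commuting case.
- Noise-adapted codes correct a fixed noise operator to an order that grows linearly with the Hilbert-space dimension [10], and spin-cat codes tolerate small rotations [11].

These results leave open how small the error can be when the pulse and the device are both optimized. Error correction does not settle the matter directly, because the signal and the noise act through the same operator. A device that ignores the noise must still respond to the signal.

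In this paper, we solve this optimization for white noise, up to constants. We first prove a non-perturbative bound with a sharp leading constant for devices that discard nothing. We then prove that a device that discards $K$ levels cannot improve on the power $\mathrm{SNR}^{-K}$, and we give devices that reach this power. The constructions adapt majority voting and the codes of Refs. [10,11]. To our knowledge, the lower bounds and the resulting optimal law are new. The work is analytical and reports no experiment or simulation.

## II. Model

We consider a device with a Hilbert space $\mathcal H$ of any finite dimension. To request gate $g$, the controller sends waveforms $s_{g\nu}(t)$, $0\le t\le T$, on channels $\nu$. With $\hbar=1$, the Hamiltonian is

$$
\mathcal H_g(t)=H_d(t)+\sum_\nu\,[s_{g\nu}(t)+n_\nu(t)]\,V_\nu(t), \tag{1}
$$

where the $n_\nu$ are Gaussian noises with $\langle n_\nu(t)n_{\nu'}(t')\rangle=N\delta_{\nu\nu'}\delta(t-t')$. The Hermitian operators $H_d$ and $V_\nu$ are arbitrary, but they are the same for every gate. All coefficients are bounded and piecewise continuous.

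The drive model of Ref. [1] is the case $V_{1,2}=\sigma_{x,y}/2$. Equation (1) also covers higher levels, couplers, counter-rotating terms and fixed noiseless operations. Markovian pure dephasing is a channel that carries no signal. As in the thresholds of Ref. [1], energy relaxation is left out.

The noise-averaged state obeys

$$
\dot\rho_g=-i\Big[H_d+\sum_\nu s_{g\nu}V_\nu,\rho_g\Big]-\frac N2\sum_\nu[V_\nu,[V_\nu,\rho_g]]. \tag{2}
$$

A controllable device must offer at least two different gates, $U_0$ and $U_1$, on a $d$-dimensional data space. We measure the separation of the waveforms and of the gates by

$$
S=\frac1N\int_0^T\sum_\nu(s_{1\nu}-s_{0\nu})^2\,dt,\qquad \cos\alpha=\frac{|\mathrm{Tr}\,U_0^\dagger U_1|}{d}, \tag{3}
$$

with $0<\alpha\le\pi/2$. Typically gate 0 is an idle period with the noise still present, and gate 1 is a qubit rotation by $\theta\le\pi$. Then $\alpha=\theta/2$. If the SNR is the mean signal power over the noise power in a bandwidth $B$, then

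$$
S=2BT\cdot\mathrm{SNR}. \tag{4}
$$

The data enter through an isometry $\mathbb C^d\to\mathcal H$. They leave through a subspace of $\mathcal H$ identified with $\mathbb C^d\otimes\mathbb C^K$. We call the second factor the *sink*: its final state is ignored, and it is reset before the next gate. Population outside this subspace is leakage and counts as error. An ordinary qubit has $K=1$, however many levels it visits during the pulse. Any noiseless final decoding with $K$ Kraus operators is included, by dilating it to an isometry.

To define the error, we start the data in a maximally entangled state $|\Phi\rangle$ with an idle reference. Let $Q_g$ be the rank-$K$ projector onto $(U_g\otimes1)|\Phi\rangle\otimes\mathbb C^K$. We set

$$
\varepsilon_g=1-\mathrm{Tr}\,Q_g\rho_g(T),\qquad \varepsilon=\max(\varepsilon_0,\varepsilon_1). \tag{5}
$$

For a qubit, the average gate infidelity is at least $2\varepsilon_g/3$, with equality when there is no leakage [12]. We write $\varepsilon^*(K,S)$ for the infimum of $\varepsilon$ over all devices with a $K$-level sink, all durations, and all pairs of waveforms with separation at most $S$.

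## III. Errors from Additive Noise

We obtain two results.

**Theorem 1 (no sink).** *If $K=1$ and $\varepsilon<1/2$, then*

$$
\alpha\le\xi\,\big(\sqrt S+2+\xi^2\big),\qquad \xi=\sqrt{\frac{\varepsilon}{1-2\varepsilon}}. \tag{6}
$$

*For $d=2$, $\varepsilon^*(1,S)=(\alpha^2/S)\,[1+O(S^{-1/2})]$.*

**Theorem 2 (any sink).** *For every device and every $0<\kappa\le\min\{1/16,\,1/(K+1)\}$,*

$$
\varepsilon\ge\tfrac14\sin^2\!\alpha\;\kappa^K\exp(-80\kappa S). \tag{7}
$$

*For $S\ge K^2$,*

$$
\frac{\sin^2\alpha}{4}\left(\frac{K}{220\,S}\right)^{K}\le\varepsilon^*(K,S)\le3\left(\frac{80\,K}{S}\right)^{K}. \tag{8}
$$

Each level of the sink is thus worth exactly one power of the SNR. Table I lists the consequences for a NOT gate.

**Table I.** Values of $S$ for which both the idle and the NOT gate reach a given average fidelity. The rows marked "sufficient" use a single noise channel.

| Description | Status | 99.9% | 99.99% |
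|---|---|---|---|
| Rabi pulse, noise in both quadratures | first order | 3290 | 32 900 |
| Any device with $K=1$, Eq. (6) | necessary | 1480 | 15 900 |
| Two-level device, Eq. (25) | sufficient | 1650 | 16 450 |
| Static device with $K=2$, Eq. (27) | sufficient | 192 | 605 |
| Static device with $K=3$, Eq. (27) | sufficient | 115 | 247 |
| Any device with any $K$, Eq. (30) | necessary | 35 | 52 |

We first introduce the operator on which both lower bounds rest. We then prove the bounds without and with a sink. Finally, we construct devices that reach them and compare the results with Ref. [1].

### A. The Error Operator

Rescale the waveforms and couplings so that $N=1$. Write $\rho=\rho_1$, $u_\nu=s_{1\nu}-s_{0\nu}$ and $H=H_d+\sum_\nu s_{0\nu}V_\nu$. We suppress the channel index, so every expression quadratic in $u$ and $V$ is summed over $\nu$. In particular, $S=\int u^2dt$.

Define $E(t)$ by the backward equation

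$$
\dot E=-i[H,E]+\tfrac12[V,[V,E]],\qquad E(T)=1-Q_0. \tag{9}
$$

It is the noise average of $U^\dagger(1-Q_0)U$, where $U$ is the propagator from $t$ to $T$ under waveform 0. Hence $0\le E\le1$, $\mathrm{Tr}(1-E)=K$ and $\mathrm{Tr}\,\rho_0E=\varepsilon_0$ at all times.

The two gates start from the same state, so $\mathrm{Tr}\,\rho E=\varepsilon_0$ at $t=0$. Its final value $a=\mathrm{Tr}\,\rho(T)E(T)$ satisfies

$$
\alpha\le\arcsin\sqrt a+\arcsin\sqrt{\varepsilon_1}. \tag{10}
$$

To see this, purify $\rho(T)$. The two terms on the right are the Fubini–Study angles between the purification and its projections by $Q_0$ and $Q_1$. These projections are at an angle of at least $\alpha$, because $\|Q_0Q_1\|=\cos\alpha$. The triangle inequality gives Eq. (10).

For any differentiable operator $O(t)$, Eq. (2) gives

$$
\frac{d}{dt}\mathrm{Tr}\,\rho O=\mathrm{Tr}\,\rho\Big(\dot O+i[H+uV,O]-\tfrac12[V,[V,O]]\Big). \tag{11}
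$$

Let $\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $E(t)$. All matrix elements below refer to the corresponding eigenbasis, and $p_j=\rho_{jj}$. Note that $\lambda_1\le\varepsilon_0$ and $|\rho_{jl}|\le\sqrt{p_jp_l}$.

By Ky Fan's principle [13], $\Lambda_k=\lambda_1+\dots+\lambda_k$ is the minimum of $\mathrm{Tr}\,PE$ over projectors $P$ of rank $k$. It is therefore Lipschitz in $t$. Wherever it is differentiable, its derivative is $\mathrm{Tr}\,P\dot E$ for any minimizing $P$. Thus, for almost all $t$,

$$
\dot\Lambda_k=-\sum_{j\le k<l}|V_{jl}|^2(\lambda_l-\lambda_j). \tag{12}
$$

### B. Devices Without a Sink

The idea follows the Mandelstam–Tamm speed limit [14]: the matrix elements that let the signal move the state also let the noise move it. The first-order, commuting version of this tradeoff appears in Ref. [9]. Here we control all orders, uniformly in the device.

*Proof of Eq. (6).* For $K=1$, the operator $Q=1-E$ has unit trace and also obeys the differential equation (9). Its eigenvalues $q_j=1-\lambda_j$ satisfy $\sum_{l\ge2}q_l=\lambda_1\le\varepsilon$. Hence $q_1-q_l\ge\gamma:=1-2\varepsilon$ for $l\ge2$. Define

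$$
v^2=\sum_{l\ge2}|V_{l1}|^2,\qquad x^2=\sum_{j,l\ge2}|V_{jl}|^2(q_j-q_l)^2 .
$$

Equation (12) gives $\dot\lambda_1\le-\gamma v^2$. Next let $Y=\lambda_1^2+q_1^2-\mathrm{Tr}\,Q^2$. Since $\frac{d}{dt}\mathrm{Tr}\,Q^2=\sum_{j,l}|V_{jl}|^2(q_j-q_l)^2$, we have

$$
\dot Y=-x^2-2\sum_{l\ge2}|V_{l1}|^2(q_1-q_l)(\lambda_1-q_l)\le-x^2 .
$$

Both $\lambda_1$ and $Y$ vanish at $T$, and $Y(0)\le\lambda_1(0)^2$. Therefore

$$
\int_0^Tv^2dt\le\frac{\lambda_1(0)}{\gamma}\le\xi^2,\qquad\int_0^Tx^2dt\le\varepsilon^2. \tag{13}
$$

Let $P=|1\rangle\langle1|$. The eigenvalue $q_1$ is simple, so the diagonal blocks of $\dot P$ vanish and $\dot P_{l1}=\dot Q_{l1}/(q_1-q_l)$. Inserting Eq. (9) gives

$$
\dot P+i[H,P]-\tfrac12[V,[V,P]]=-v^2P+(1-P)VPV(1-P)+|w\rangle\langle1|+|1\rangle\langle w|,
$$

where $w_1=0$ and

$$
w_l=\sum_{m\ge2}\frac{V_{lm}(q_l-q_m)V_{m1}}{q_1-q_l}\quad(l\ge2),\qquad\|w\|\le\frac{xv}{\gamma}.
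$$

Write $\mathrm{Tr}\,\rho P=\cos^2\beta$ with $0\le\beta\le\pi/2$. For $y\perp|1\rangle$, positivity of $\rho$ gives $|\langle1|\rho|y\rangle|\le\|y\|\sin\beta\cos\beta$. We apply Eq. (11) and drop the positive term $(1-P)VPV(1-P)$:

$$
\frac{d}{dt}\cos^2\beta\ge-2G\sin\beta\cos\beta-v^2\cos^2\beta,\qquad G=|u|v+\frac{xv}{\gamma},
$$

where $|u|=(\sum_\nu u_\nu^2)^{1/2}$. While $\beta<\pi/2$, the bound $\beta\cot\beta\le1$ turns this into $d(\beta^2)/dt\le2\beta G+v^2$.

The function $F(t)=\beta(0)^2+\int_0^Tv^2+2\int_0^t\beta G$ then satisfies $\beta^2\le F$ and $\dot F\le2\sqrt F\,G$. It follows that

$$
\beta(T)\le\Big(\beta(0)^2+\int_0^Tv^2dt\Big)^{1/2}+\int_0^TG\,dt. \tag{14}
$$

If $\beta$ reaches $\pi/2$, we stop at the first such time. The right side is then at least $\pi/2$, so Eq. (14) still holds.

At $t=0$ we have $\varepsilon\ge\mathrm{Tr}\,\rho E\ge\lambda_1\cos^2\beta+(1-\lambda_1)\sin^2\beta$. This gives

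$$
\beta(0)^2\le\tan^2\beta(0)\le\frac{\varepsilon-\lambda_1(0)}{\gamma}.
$$

By Eq. (13), the first term of Eq. (14) is at most $\xi$. By the Cauchy–Schwarz inequality, the second is at most $\xi\sqrt S+\xi^3$. Finally, $\beta(T)=\arcsin\sqrt a$ and $\arcsin\sqrt{\varepsilon_1}\le\xi$, so Eq. (10) yields Eq. (6). ∎

### C. Devices With a Sink

With a sink, $E$ can have up to $K$ small eigenvalues. The signal can move the state up this ladder one rung at a time, and it may move the rungs as well. We therefore use a single function that tracks the state on every rung.

*Proof of Eq. (7).* Replace $E$ by $E+\eta$ with $\eta>0$. This makes all eigenvalues positive and preserves the differential equation (9) and Eq. (12). We let $\eta\to0$ at the end.

For $1\le k\le K+1$, define

$$
\mu_k=\kappa\Lambda_k,\qquad R_k=(E+\mu_k)^{-1},\qquad h_k=\mu_kR_k,\qquad f_k=1-h_k,
$$

$$
z_k=\Lambda_k\,\mathrm{Tr}\,\rho f_k,\qquad\Psi=\sum_{k=1}^{K+1}\kappa^{k-1}z_k .
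$$

We will show that

$$
\dot\Psi\le80\,\kappa\,u^2\,\Psi. \tag{15}
$$

*Step 1: static estimates.* Since $\Lambda_k\le k\lambda_k$ and $\kappa k\le1$, we have $\mu_k\le\lambda_k$. Thus $f_k\ge1/2$ on all levels $l\ge k$. With $\omega_k=\sum_{l\ge k}p_l$,

$$
z_k\ge\tfrac12\Lambda_k\omega_k,\qquad\mathrm{Tr}\,\rho f_k^2\ge\tfrac14p_k. \tag{16}
$$

Also $\Lambda_k^2=\sum_{i\le k}(\Lambda_i^2-\Lambda_{i-1}^2)\le2\lambda_k\sum_{i\le k}\Lambda_i$, and $\omega_k\le\omega_i$ for $i\le k$. Hence

$$
Z:=\sum_{k=1}^{K+1}\kappa^{k-1}\omega_k\frac{\Lambda_k^2}{\lambda_k}\le4\sum_{k=1}^{K+1}\kappa^{k-1}\sum_{i\le k}z_i\le\frac{4\Psi}{1-\kappa}. \tag{17}
$$

*Step 2: the derivative of $z_k$.* Let $X=i[V,E]$, which is Hermitian, and let $R=(E+\mu)^{-1}$ with $\mu$ fixed. Then

$$
i[V,R]=-RXR,\qquad[V,[V,R]]=-R[V,[V,E]]R-2RXRXR .
$$

With $\dot R=-R\dot ER$, Eqs. (9) and (11) give

$$
\frac{d}{dt}\mathrm{Tr}\,\rho R=\mathrm{Tr}\,\rho\,(RXRXR-uRXR).
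$$

Now $\kappa z_k=\mathrm{Tr}\,\rho(\mu_k-\mu_k^2R_k)$, and $\partial_\mu(\mu-\mu^2R)=(1-\mu R)^2$. Therefore

$$
\dot z_k=\kappa^{-1}\,\mathrm{Tr}\,\rho\,(u\,h_kXh_k-h_kXR_kXh_k)+\dot\Lambda_k\,\mathrm{Tr}\,\rho f_k^2. \tag{18}
$$

Let $\Pi_k$ project onto the levels $l\ge k$, and let $P_k=1-\Pi_k$. Expanding $L^\dagger R_kL\ge0$ for $L=Xh_k-\frac12u\mu_k\Pi_k$ gives

$$
u\,h_kXh_k-h_kXR_kXh_k\le\frac u2\,(P_kh_kXh_k+h_kXh_kP_k)+\frac{u^2}{4}\mu_k^2R_k\Pi_k. \tag{19}
$$

Since $\mathrm{Tr}\,\rho R_k\Pi_k\le\omega_k/\lambda_k$, the last term contributes at most $\kappa u^2Z/4$ to $\dot\Psi$.

*Step 3: the remaining signal terms.* For $j<l$, put $\Delta_{jl}=\lambda_l-\lambda_j$, so that $|X_{jl}|=|V_{jl}|\Delta_{jl}$. The diagonal of $X$ vanishes. The first term on the right of Eq. (19) contributes to $\dot\Psi$ at most

$$
\sum_{j\le K}\sum_{l>j}|u|\sqrt{p_jp_l}\,|V_{jl}|\,\Delta_{jl}\,c_{jl}, \tag{20}
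$$

where

$$
c_{jl}=\sum_{k=1}^{K+1}\kappa^{k-2}(h_k)_{jj}(h_k)_{ll}\,\big(\mathbf 1_{j<k}+\mathbf 1_{l<k}\big).
$$

For $j<k\le l$, we use $(h_k)_{jj}\le1$ and $(h_k)_{ll}\le\kappa\Lambda_k/\lambda_l$. Terms with $k>l$ occur only when $l\le K$. They sum to at most $2\kappa^{l-1}/(1-\kappa)$, and $1\le\Lambda_l/\lambda_l$. With $m=\min(l,K+1)$, we obtain

$$
c_{jl}\le\frac{C}{\lambda_l}\sum_{k=j+1}^{m}\kappa^{k-1}\Lambda_k,\qquad C=1+\frac{2}{1-\kappa}. \tag{21}
$$

*Step 4: absorbing the couplings.* By Eqs. (12) and (16), the last term of Eq. (18) contributes to $\dot\Psi$ at most

$$
-\frac14\sum_{j\le K}\sum_{l>j}\kappa^{j-1}p_j|V_{jl}|^2\Delta_{jl}. \tag{22}
$$

We add Eqs. (20) and (22) and maximize each summand over $\sqrt{p_j}\,|V_{jl}|$. Using $\Delta_{jl}\le\lambda_l$, the sum is at most

$$
u^2\sum_lp_l\sum_{j<m}\frac{\lambda_lc_{jl}^2}{\kappa^{j-1}} .
$$

The couplings have now dropped out. By Eq. (21) and Young's inequality $\|y*y'\|_2\le\|y\|_1\|y'\|_2$ for convolutions,

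$$
\sum_{j<m}\frac{\lambda_lc_{jl}^2}{\kappa^{j-1}}
\le\frac{C^2}{\lambda_l}\sum_{j<m}\Big(\sum_{k=j+1}^m\kappa^{\frac{k-j}2}\,\kappa^{\frac{k-1}2}\Lambda_k\Big)^2
\le\frac{C^2\kappa}{(1-\sqrt\kappa)^2}\sum_{k\le m}\kappa^{k-1}\frac{\Lambda_k^2}{\lambda_k},
$$

where we also used $\lambda_k\le\lambda_l$. Averaging the last sum with the weights $p_l$ gives $Z$. Together with Step 2 and Eq. (17),

$$
\dot\Psi\le\kappa u^2\left[\frac14+\frac{C^2}{(1-\sqrt\kappa)^2}\right]\frac{4\Psi}{1-\kappa}. \tag{23}
$$

The factor multiplying $\kappa u^2\Psi$ increases with $\kappa$ and is below 76 at $\kappa=1/16$. This proves Eq. (15).

*Step 5: the endpoints.* Let $\eta\to0$. At $t=0$ we have $z_1\le\lambda_1\le\varepsilon_0$ and $z_k\le\mathrm{Tr}\,\rho E/\kappa=\varepsilon_0/\kappa$. Thus $\Psi(0)\le\varepsilon_0[1+1/(1-\kappa)]$.

At $t=T$, the operator $E$ is a projector and $\Lambda_{K+1}=1$. Thus $\Psi(T)\ge\kappa^Ka/(1+\kappa)$. Integrating Eq. (15) gives

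$$
a\le3\Gamma\varepsilon_0,\qquad\Gamma=\kappa^{-K}\exp(80\kappa S)\ge16. \tag{24}
$$

Equation (10) then implies

$$
\sin\alpha\le\sqrt a+\sqrt{\varepsilon_1}\le\big(\sqrt3+\tfrac14\big)\sqrt{\Gamma\varepsilon}\le2\sqrt{\Gamma\varepsilon},
$$

which is Eq. (7). ∎

For $S\ge K^2$, the choice $\kappa=K/(80S)$ is allowed. Since $80e<220$, it gives the lower bound in Eq. (8).

### D. Devices That Reach the Limits

We now restore $N$ and give three constructions.

**A two-level device.** For $d=2$, the gate $U_0^\dagger U_1$ is a rotation by $2\alpha$, up to a phase. Couple one channel to the generator of this rotation. Use a constant pulse for gate 1 and no pulse for gate 0, and let the device apply $U_0$ at the end. The angle error is Gaussian with variance $NT=4\alpha^2/S$, so

$$
\varepsilon=\tfrac12\big[1-\exp(-2\alpha^2/S)\big]\le\alpha^2/S. \tag{25}
$$

Together with Eq. (6), this completes the proof of Theorem 1.

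**A static device with a sink.** Take a spin $K-\frac12$, viewed as the symmetric states of $2K-1$ spins $\frac12$. Let $|n\rangle$ have $n$ spins down. Following the subsystem form of the spin-cat code [11], identify $|n\rangle=|0\rangle|n\rangle$ and $|2K-1-n\rangle=|1\rangle|n\rangle$ for $0\le n<K$. The first factor is the qubit and the second is the sink. Then

$$
J_x=1\otimes\sum_{n=0}^{K-2}\frac{\sqrt{(n+1)(2K-1-n)}}{2}\big(|n+1\rangle\langle n|+\text{h.c.}\big)+\frac K2\,\sigma_x\otimes|K-1\rangle\langle K-1|. \tag{26}
$$

For $K=2$ this is $\frac{\sqrt3}{2}\,1\otimes\sigma_x+\sigma_x\otimes|1\rangle\langle1|$.

Set $H_d=0$ and $V=J_x$, and start the sink in $|0\rangle$. A constant pulse of area $\pi$ gives $\sigma_x\otimes1$ up to a phase. The noise adds a rotation by a Gaussian angle $\varphi$ of variance $\pi^2/S$.

The operator $J_x$ acts on the qubit only through $1$ and $\sigma_x$, so the only possible error is a bit flip. It occurs when at least $K$ of the $2K-1$ spins flip, and each flips independently with probability $\sin^2(\varphi/2)$. A union bound and the Gaussian moments give, for both the idle and the NOT gate,

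$$
\varepsilon\le\binom{2K-1}{K}(2K-1)!!\left(\frac{\pi^2}{4S}\right)^K\le\frac14\left(\frac{\pi^2K}{S}\right)^K. \tag{27}
$$

The last step uses $\binom{2K-1}{K}\le4^{K-1}$ and $(2K-1)!!\le K^K$. This device needs no auxiliary pulse and no decoding, only a reset of the sink.

**Any gate set, with noise in both quadratures.** Let $U_0,\dots,U_{M-1}$ be arbitrary gates. Keep the data away from the line, and couple the line to a separate spin $K-\frac12$ through $(s+n_1)J_x+n_2J_y$. This spin starts in $|n=0\rangle$. Its upper half, $n<K$, is the sink, and final population in the lower half counts as leakage.

The device first applies $U_0$ to the data. It then runs $M-1$ time slots, each with two driven periods of length $\tau$. Between the two periods of slot $m$, it switches the line off and applies $U_mU_0^\dagger$ to the data, conditioned on the spin being in its lower half. These operations belong to $H_d$ and do not depend on the requested gate.

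To request gate $g\ge1$, the controller sends a $\pi$ pulse and then a $-\pi$ pulse in slot $g$. For gate 0 it sends nothing. Each nonzero waveform has $S=2\pi^2/(N\tau)$ relative to gate 0.

First omit the conditional operations. The spin then stays in a coherent state for each noise realization. Let $p=\sin^2(\vartheta/2)$, where $\vartheta$ is the angle from its noiseless direction. In the frame of the pulse, the direction diffuses with generator $\frac N2(L_1^2+L_2^2)$. Here $L_{1,2}$ generate rotations about two orthogonal, time-dependent axes.

On the unit sphere, $\sum_\nu(L_\nu p)^2\le p(1-p)$ and $\sum_\nu L_\nu^2p\le1$. Therefore

$$
\frac{d}{dt}\langle p^k\rangle\le\frac N2k^2\langle p^{k-1}\rangle,\qquad\text{so}\qquad\langle p^K\rangle\le K!\left(\frac{Nt}{2}\right)^K .
$$

The total driven time is $2(M-1)\tau$. By the same union bound as before, the probability of finding the spin in the wrong half, at any midpoint or at the end, is at most

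$$
P_{\rm w}=\frac14\left[\frac{8\pi^2(M-1)K}{S}\right]^K. \tag{28}
$$

Now restore the conditional operations one at a time. Each differs from its intended action by a vector of norm at most twice the amplitude in the wrong half. The final leakage adds one more such amplitude. Minkowski's inequality for the noise average then gives

$$
\varepsilon_g\le(2M-1)^2P_{\rm w}\qquad\text{for every }g. \tag{29}
$$

For $M=2$, this is the upper bound in Eq. (8), since $8\pi^2<80$. This completes the proof of Theorem 2. Because any two distinct gates in a set obey Eq. (7), the optimal exponent is $K$ for every finite gate set.

### E. Required SNR

For a resonant rectangular pulse on a two-level qubit, each noise quadrature contributes $NT/4$ to the error at first order. The total is $\theta^2/2S$, in agreement with Ref. [2]. Theorem 1 shows that, at high SNR, no pulse shape or level structure gains more than a factor of two over this value without a sink.

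One auxiliary qubit gains much more. At 99.99% fidelity, the $K=2$ device needs 26 times less $S$ than any device without a sink. A sink of $m$ qubits has optimal error of order $S^{-2^m}$. The counting argument of Ref. [10] suggests this order for a memory with one fixed noise operator. Theorem 2 shows that no time-dependent or multichannel scheme can exceed it for a controlled gate.

Theorem 2 also decides when an exponential law is possible. For $S\ge15$, taking $\kappa=1/(K+S)$ in Eq. (7) gives $\varepsilon\ge\mathrm{const}\cdot(K+S)^{-K}$. A law $\varepsilon\le A\exp(-bS)$ therefore requires $K$ to grow at least as $S/\ln S$. Conversely, Eq. (27) with $K=\lfloor S/(e\pi^2)\rfloor$ gives $\varepsilon\le\frac14e^{-K}$, which is exponential in $S$.

No sink can do better than an exponential. For $\alpha=\pi/2$, measuring $Q_0$ is a test between two known waveforms in white noise. The error of the optimal such test [15] gives

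$$
\varepsilon\ge\tfrac12\,\mathrm{erfc}\sqrt{S/8}. \tag{30}
$$

Within this model, the exponential fit of Ref. [1] can thus hold only over a finite range. The measured errors themselves lie well above our lower bounds.

Reference [1] uses $B=100$ MHz but does not state the gate duration. For any $T\ge10$ ns, Eq. (4) and the first row of Table I give required SNRs below $1.7\times10^3$ and $1.7\times10^4$ for a plain Rabi pulse. These are more than two orders of magnitude below the reported thresholds. This suggests that flat noise around the qubit transition was not the only source of error in that experiment, or that the SNR at the qubit differed from the quoted value. Our analysis cannot identify the cause.

## IV. Conclusion

We determined how the least gate error depends on the SNR of a white-noise control line:

(i) Without a sink, the error of a qubit rotation is asymptotically $\theta^2/4S$, and no pulse or level structure does better.

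(ii) With a $K$-level sink, the optimal error is of order $S^{-K}$ for every finite gate set.

(iii) An exponential law is attainable, but only with a sink that grows almost in proportion to $S$.

These results replace the empirical law of Ref. [1] with proven limits. They also extend the first-order tradeoffs of Refs. [2,9] to all orders and all devices of the form (1), and they show how far the 1/SNR scaling can be beaten.

Several questions remain. The constants in Eq. (8) are far from optimal, and for $K^2>S$ our bounds on $\ln(1/\varepsilon^*)$ can differ by a logarithmic factor. The lower bounds do not cover colored noise, which can be filtered, or relaxation during the gate, which acts as an unlimited sink.

The constructions assume a perfect reset. The static device also needs the coupling of Eq. (26) with a single noise channel, and the general device needs noiseless fixed operations. Realizing the $K=2$ coupling in a superconducting circuit, and looking for the $\mathrm{SNR}^{-2}$ law with the noise-injection method of Ref. [1], would be a direct test.
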